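\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\LL}{\mathbf L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}
\title{Quadratic Euler characteristics of birational Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that birational Calabi--Yau varieties over a number field have the same quadratic Euler characteristic. In even dimension this says that their middle de Rham cohomology groups are isometric. Pajwani and P\'al conjectured the equality over every field $k$ of characteristic zero. They proved that the difference is a torsion element of $I^2(k)$, where $I(k)$ is the fundamental ideal of the Witt ring ([P,P], Section 7). Over a number field this leaves the Hasse invariants at the finite places undetermined.

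We show, for all $K$-equivalent smooth projective varieties, that the difference lies in $I^3(k)$. We also show that it vanishes if $k$ contains the totally real algebraic numbers, or if $k(\sqrt{-1})$ has cohomological $2$-dimension at most two (see Theorems 1, 2 and 3). This settles the conjecture over number fields, over $p$-adic fields, and over all extensions of $\R$ or of $\overline{\Q}$. We do not prove it over an arbitrary field, for instance over $\Q(s,t)$.

The invariance of Betti and Hodge numbers is due to Batyrev [Bat] and Kontsevich. For motives and for integral cohomology see [Ara] and [S,S]. Saito related the discriminant of de Rham cohomology to $\ell$-adic cohomology [Sa1]. He conjectured a similar formula for the Hasse invariant and proved it in several cases [Sa2], but we do not use that formula. We use weak factorization to compare integral $\ell$-adic cohomology for all $\ell$, and deduce that the Galois group has the same spinor norms on the two sides. The link between spinor norms and Hasse invariants goes back to Fr\"ohlich [Fr\"o].

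\bigskip

All fields of definition have characteristic zero. We write $GW(k)$ and $W(k)$ for the Grothendieck--Witt and Witt rings, and $\LL$ for the class of the affine line in $K_0(\mathrm{Var}_k)$. We put $p_A=1+\LL+\dots+\LL^{A-1}$. Standard facts on quadratic forms are taken from [EKM].

\head{Definition 1.} Two smooth projective geometrically connected $k$-varieties $X$ and $X'$ are {\it $K$-equivalent} if there are birational morphisms $Z\to X$ and $Z\to X'$ from a smooth projective variety such that $K_{Z/X}=K_{Z/X'}$.

\head{Example 1.} Let $X$ and $X'$ be birational, with trivial canonical bundles, and let $Z$ be a common resolution. The two volume forms are proportional on $Z$, because $h^0(Z,K_Z)=1$. Their divisors are $K_{Z/X}$ and $K_{Z/X'}$, so $X$ and $X'$ are $K$-equivalent.

\head{Definition 2.} Let $X$ be smooth and projective of dimension $n$. Its {\it quadratic Euler characteristic} $\chi(X)\in GW(k)$ has rank equal to the topological Euler characteristic. Its image in $W(k)$ is zero if $n$ is odd, and is the class of the intersection form on $H^n_{\dR}(X/k)$ if $n$ is even.

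\head{Remark.} This is the Euler characteristic of motivic homotopy theory ([L,R], Thm. 1.3 and [P,P], Section 2). It extends to $K_0(\mathrm{Var}_k)$ and sends $\LL$ to $\langle-1\rangle$. Hence it sends $p_2$ to zero in $W(k)$, and the usual change of variables argument, which divides by the $p_A$, does not apply to it.

\head{Definition 3.} Let $V$ be smooth and projective, let $\sum E_i$ be a simple normal crossing divisor on it, and give each $E_i$ a positive integral weight $A_i$. Let $E_J^\circ$ be the set of points lying on $E_i$ exactly for $i\in J$. In the localization of $K_0(\mathrm{Var}_k)$ at all the $p_A$ we put
$$S(V)=\sum_J\,[E_J^\circ]\prod_{i\in J}p_{A_i}^{-1}.$$

The next two statements are known (see [Vey]). We include the short proofs.

\head{Lemma 1.} Let $C\subset V$ be a connected smooth center of codimension $r$ which has normal crossings with $\sum E_i$ and is contained in exactly $E_1,\dots,E_s$. Give the exceptional divisor of its blow-up $V'$ the weight $A_0=r-s+A_1+\dots+A_s$. Then $S(V')=S(V)$.

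\medskip\noindent{\bf Proof.} Zariski locally over $C$ the exceptional divisor is a product with ${\bf P}^{r-1}$, on which $E_1,\dots,E_s$ cut out coordinate hyperplanes. For $J\subset\{1,\dots,s\}$ let $c_J\in\Z[\LL]$ be the class of the set of points of ${\bf P}^{r-1}$ lying on exactly the hyperplanes indexed by $J$. Counting on the affine cone, we get an identity of rational functions of $\LL$:
$$(\LL-1)\sum_Jc_J\prod_{i\in J}p_{A_i}^{-1}
=\LL^{r-s}\prod_{i=1}^s(\LL-1+p_{A_i}^{-1})-\prod_{i=1}^sp_{A_i}^{-1}
=(\LL^{A_0}-1)\prod_{i=1}^sp_{A_i}^{-1}.$$
Thus $p_{A_0}^{-1}\sum_Jc_J\prod_{i\in J}p_{A_i}^{-1}=\prod_{i=1}^sp_{A_i}^{-1}$. So each stratum of $C$ contributes as much to $S(V)$ as its inverse image does to $S(V')$. \hfill$\Box$

\head{Proposition 1.} If $X$ and $X'$ are $K$-equivalent, then $[X]-[X']\in K_0(\mathrm{Var}_k)$ is annihilated by a product of polynomials $p_A$.

\medskip\noindent{\bf Proof.} The set $U=Z\setminus\operatorname{Supp}K_{Z/X}$ is open in both $X$ and $X'$. Every divisorial valuation has the same log discrepancy over $X$ as over $X'$. We use these numbers as weights. They obey the rule of Lemma 1.

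By Hironaka's theorem there are sequences of blow-ups as in Lemma 1, say $Z_1\to X$ and $Z_2\to X'$, which do not change $U$ and turn its complement into a simple normal crossing divisor. Hence $S(Z_1)=[X]$ and $S(Z_2)=[X']$.

Now apply the weak factorization theorem ([AKMW], Thm. 0.3.1 and the remarks after it; see also [W\l o1], [W\l o2]). It joins $Z_1$ to $Z_2$ by a chain of smooth projective compactifications of $U$ with simple normal crossing boundary, each dominating $Z_1$ or $Z_2$. Consecutive members differ by a blow-up whose smooth center lies in the boundary and has normal crossings with it. Lemma 1 gives $S(Z_1)=S(Z_2)$. \hfill$\Box$

\bigskip

From here up to Theorem 1, $X$ and $X'$ are $K$-equivalent, and $k$ is finitely generated and embedded in $\C$. We put $\Gamma=\operatorname{Gal}(\overline k/k)$.

\head{Definition 4.} If $g$ is an automorphism of a $\Z_\ell$-lattice $\Lambda$, we denote by $t(\Lambda,g)$ the length of the torsion submodule of $\Lambda/(1-g)\Lambda$. For a smooth projective $Y$ we put
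$$\Lambda^j_\ell(Y)=H^{2j}(Y_{\overline k},\Z_\ell(j))/\text{torsion}.$$

\head{Lemma 2.}

a) The motives of $X$ and $X'$ over $k$, with rational coefficients and modulo homological equivalence, are isomorphic.

b) $t(\Lambda^j_\ell(X),g)=t(\Lambda^j_\ell(X'),g)$ for all $j$, all primes $\ell$ and all $g\in\Gamma$.

\medskip\noindent{\bf Proof.} By [Bit], Thm. 3.1, the group $K_0(\mathrm{Var}_k)$ is generated by smooth projective varieties, subject to $[\emptyset]=0$ and the blow-up relations $[\operatorname{Bl}_CY]-[E]=[Y]-[C]$. By the blow-up and projective bundle formulas, each of the two assignments below therefore extends to a $\Z[\LL]$-linear map on $K_0(\mathrm{Var}_k)$. In both cases the target is a torsion-free $\Z[\LL]$-module, so $X$ and $X'$ have the same image by Proposition 1.

a) Send $Y$ to the class of its motive. The category of homological motives is idempotent complete and has finite-dimensional Hom spaces, so the Krull--Schmidt theorem holds in it. Its split Grothendieck group is thus free on the indecomposable objects. The Lefschetz motive permutes these freely, since it shifts cohomological degrees. Hence this group is a free $\Z[\LL^{\pm1}]$-module, and motives with equal classes are isomorphic.

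b) Send $Y$ to $\sum_jt(\Lambda^j_\ell(Y),g)\,\LL^j\in\Z[\LL]$. \hfill$\Box$

\bigskip

{\bf Comparison of the two intersection forms.}

\bigskip

By Lemma 2, $\chi(X)$ and $\chi(X')$ have the same rank, and they are equal if the dimension $n$ is odd. So let $n=2m$. Put $H=H^n(X)(m)$ and $H'=H^n(X')(m)$, with intersection forms $b$ and $b'$. The subscripts $B$, $\dR$ and $\ell$ denote the Betti, de Rham and $\ell$-adic realizations, which are vector spaces over $\Q$, $k$ and $\Q_\ell$. We have to compute
$$\delta=b_{\dR}-b'_{\dR}\in W(k).$$

\head{Definition 5.} A {\it system of realizations} is a rational Hodge structure $V_B$ together with a $k$-structure $V_{\dR}$ on $V_B\otimes\C$ and a continuous action of $\Gamma$ on each $V_\ell=V_B\otimes\Q_\ell$. Morphisms are the morphisms of Hodge structures which respect these data.

\medskip

These systems form an abelian category with finite-dimensional Hom spaces, so the Krull--Schmidt theorem holds in it. Algebraic correspondences over $k$ induce morphisms. The transpose $\psi^t$ of a morphism $\psi:H\to H'$ with respect to $b$ and $b'$ is again a morphism.

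\head{Lemma 3.} There are a totally real Galois number field $K\subset\R$ and an element $\iota\in\operatorname{Hom}(H,H')\otimes K$ with $\iota^t\iota=1$.

\medskip\noindent{\bf Proof.} Choose ample divisors on $X$ and $X'$. Let $P_j\subset H^{2j}(X)(j)$ and $P'_j\subset H^{2j}(X')(j)$ be the primitive parts, for $0\le j\le m$. We have $H^{2j}(X)(j)\simeq P_j\oplus H^{2j-2}(X)(j-1)$, and likewise for $X'$. Lemma 2a) and cancellation give $P_j\simeq P'_j$.

The Lefschetz decompositions $H\simeq\bigoplus P_j$ and $H'\simeq\bigoplus P'_j$ are orthogonal. Let $\varepsilon$ and $\varepsilon'$ act by $(-1)^j$ on their $j$-th summands. We obtain an isomorphism $\psi:H\to H'$ with $\psi\varepsilon=\varepsilon'\psi$.

Let $C$ be the Weil operator. By the Hodge--Riemann relations, $(x,y)=b(\varepsilon x,Cy)$ and $(x,y)'=b'(\varepsilon'x,Cy)$ are positive definite symmetric forms on real cohomology. The morphism $h=\psi^t\psi$ satisfies $(hx,y)=(\psi x,\psi y)'$. So $h$ is diagonalizable with positive real eigenvalues. As $h$ is rational, the eigenvalues are totally positive, and their square roots generate a totally real Galois field $K$. Choose $Q\in K[T]$ with $Q(\alpha)=\alpha^{-1/2}$ for each eigenvalue $\alpha$, and put $\iota=\psi\,Q(h)$. \hfill$\Box$

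\bigskip

We now fix an isomorphism $\varphi:H\to H'$ induced by an algebraic correspondence over $k$, which exists by Lemma 2a). Put $a=\varphi^t\varphi$. Then $a$ is self-adjoint and
$$b'(\varphi x,\varphi y)=b(ax,y).$$
The unipotent part $a_u$ of $a$ has a square root in $\Q[a]$. After replacing $\varphi$ by $\varphi a_u^{-1/2}$, we may assume that $a$ is semisimple. Write
$$\Q[a]=\prod_iF_i,\qquad a=(a_i),\qquad H=\bigoplus_iH_i,$$
where the $F_i$ are number fields. The decomposition of $H$ is orthogonal, and $F_i$ acts on $H_i$ by algebraic correspondences.

Consider a realization with coefficient field $\Omega$. By the comparison theorems, $H_i$ is free over $F_i\otimes\Omega$, of a rank $r_i$ which does not depend on the realization. It carries a unique nondegenerate symmetric $(F_i\otimes\Omega)$-bilinear form $\beta_i$ with $b|_{H_i}=\Tr\beta_i$. Identifying $H'$ with $H$ by $\varphi$, we have
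$$b=\sum_i\Tr(\beta_i),\qquad b'=\sum_i\Tr(a_i\beta_i).\eqno(1)$$

\head{Lemma 4.} For each $i$ there is a continuous character $\epsilon_i:\Gamma\to\{\pm1\}$ such that, for every $\ell$ and every $g\in\Gamma$, the determinant of $g$ on $H_{i,\ell}$ over $F_i\otimes\Q_\ell$ is $\epsilon_i(g)$.

\medskip\noindent{\bf Proof.} The group $\Gamma$ preserves $\beta_{i,\ell}$. So the determinant defines a character $\epsilon_{i,\lambda}:\Gamma\to\{\pm1\}$ for every finite place $\lambda$ of $F_i$. We must show that these characters coincide.

Spread out $X$ and the correspondence $a$ over a smooth integral $\Z$-scheme $T$ with function field $k$. Let $g$ be a geometric Frobenius element at a closed point of $T$, and let $\ell$ differ from the residue characteristic. By [K,M], Thm. 2, an algebraic self-correspondence of degree zero of a smooth projective variety over a finite field has, on each cohomology group, a rational trace independent of $\ell$.

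Let $\tau_j\in F_i\otimes\Q_\ell$ be the trace of $g^j$ on $H_{i,\ell}$, for $j\ge1$. It follows that $\Tr(c\tau_j)$ is rational and independent of $\ell$ for all $c\in F_i$. Hence $\tau_j$ is an element of $F_i$ independent of $\ell$. By Newton's identities the same holds for the determinant of $g$. Its square is $1$, so it equals $\pm1$.

Thus any two of the characters $\epsilon_{i,\lambda}$ agree on the Frobenius elements of a dense open subscheme of $T$. By the Chebotarev theorem for schemes of finite type over $\Z$ [Ser], they are equal. \hfill$\Box$

\bigskip

Choose $d_i\in k^*$ such that $g(\sqrt{d_i})=\epsilon_i(g)\sqrt{d_i}$ for all $g\in\Gamma$.

\head{Lemma 5.} We have $\det\beta_{i,\dR}=d_i\det\beta_{i,B}$ modulo squares in $(F_i\otimes k)^*$.

\medskip\noindent{\bf Proof.} Let $c=d_i\det\beta_{i,B}\det\beta_{i,\dR}$. Take an embedding of $k$ into a finite extension $E$ of some $\Q_p$. The $p$-adic de Rham comparison theorem ([Fal], Thm. 8.1) says that $H_p$ is a de Rham representation of $\operatorname{Gal}(\overline E/E)$ and that $D_{\dR}(H_p)\simeq H_{\dR}\otimes_kE$. This isomorphism respects cup products and cycle classes, hence also $a$ and $\beta_i$. Since $D_{\dR}$ is a tensor functor on de Rham representations, we get an isometry
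$$D_{\dR}\Bigl(\bigwedge\nolimits^{r_i}_{F_i\otimes\Q_p}H_{i,p}\Bigr)\simeq\Bigl(\bigwedge\nolimits^{r_i}_{F_i\otimes k}H_{i,\dR}\Bigr)\otimes_kE.$$
Let $e$ be the exterior product of an $F_i$-basis of $H_{i,B}$. By Lemma 4 the Galois group acts on $e$ through $\epsilon_i$. So the left side is generated by $\sqrt{d_i}\otimes e$, on which the form takes the value $d_i\det\beta_{i,B}$. Therefore $c$ is a square in $F_i\otimes E$.

Now let $k'$ be one of the field factors of $F_i\otimes k$. We have shown that $c$ becomes a square under every embedding of $k'$ into a $p$-adic field. Suppose that $c$ is not a square in $k'$. Choose a smooth $\Z[1/2]$-scheme with function field $k'$ on which $c$ is a unit. By the Chebotarev theorem, $c$ is a nonsquare at some closed point.

The lifts of this point to the Witt vectors of its residue field form a $p$-adic polydisc. Each of the countably many proper closed subvarieties of the generic fiber meets the polydisc in a nowhere dense set. So some lift avoids them all. It defines an embedding of $k'$ into a $p$-adic field in which $c$ is not a square, which is a contradiction. \hfill$\Box$

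\head{Proposition 2.} Let $N_i=N_{F_i/\Q}(a_i)$. Then
$$\delta\equiv\sum_i\langle1,-N_i\rangle\langle1,-d_i\rangle\pmod{I^3(k)}.$$

\noindent{\bf Proof.} The forms $b_B$ and $b'_B$ come from unimodular lattices over $\Z$, so their classes in $W(\Q)$ are determined by their signatures. The signatures agree by Lemma 3. Thus $b_B-b'_B=0$ in $W(\Q)$. Subtracting the image of this element from $\delta$ and using (1), we find
$$\delta=\sum_i\Tr_{(F_i\otimes k)/k}\bigl(\langle1,-a_i\rangle(\beta_{i,\dR}-\beta_{i,B})\bigr).$$
The forms $\beta_{i,\dR}$ and $\beta_{i,B}$ have the same rank. By Lemma 5 their difference is congruent to $\langle1,-d_i\rangle$ modulo $I^2(F_i\otimes k)$. The trace transfer is $W(k)$-linear, maps $I^j$ into $I^j$, and induces the norm on $I/I^2$. This gives the formula. \hfill$\Box$

\bigskip

To evaluate the sum we use the form which Wall attached to an isometry [Wal]. Its determinant is, up to normalization, the spinor norm.

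\head{Definition 6.} Let $g$ be an isometry of a nondegenerate symmetric bilinear space $(V,b)$. Put $W=(1-g)V$, so that $W^\perp=\ker(1-g)$. The {\it Wall form} of $g$ is the nondegenerate bilinear form on $W$ given by
$$\omega\bigl((1-g)u,y\bigr)=b(u,y).$$

\head{Lemma 6.}

a) $\det g=(-1)^{\dim W}$.

b) Let $a$ be an invertible self-adjoint operator commuting with $g$, and let $\omega'$ be the Wall form of $g$ for $b(a\,\cdot\,,\cdot)$. Then $\det\omega'=\det(a|_W)\det\omega$.

c) If the field is $\Q_\ell$ and $g$ preserves a self-dual lattice $\Lambda\subset V$, then $v_\ell(\det\omega)\equiv t(\Lambda,g)\pmod2$.

\medskip\noindent{\bf Proof.} a) Expanding the definitions gives $\omega(x,y)+\omega(y,x)=b(x,y)$ and $\omega(gx,y)=\omega(x,y)-b(x,y)$. Hence $\omega(gx,y)=-\omega(y,x)$, and $\det(g|_W)=(-1)^{\dim W}$. On $V/W$ the map $g$ is the identity.

b) We have $\omega'(x,y)=\omega(ax,y)$.

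c) The sublattice $W\cap\Lambda$ is saturated and $\Lambda$ is self-dual. So the map $\Lambda\to\operatorname{Hom}(W\cap\Lambda,\Z_\ell)$ is onto, with kernel $\Lambda\cap\ker(1-g)$. In other words, $\omega$ pairs $(1-g)\Lambda$ perfectly with $W\cap\Lambda$. In a basis of $(1-g)\Lambda$, the valuation of $\det\omega$ is therefore the length of $(W\cap\Lambda)/(1-g)\Lambda$. This quotient is the torsion submodule of $\Lambda/(1-g)\Lambda$. A change of basis multiplies $\det\omega$ by a square. \hfill$\Box$

\head{Proposition 3.} For every $g\in\Gamma$ the rational number
$$\nu(g)=\prod_{i:\ \epsilon_i(g)=-1}N_i$$
is a square.

\medskip\noindent{\bf Proof.} Fix a prime $\ell$, possibly equal to $2$. Let $\omega$ and $\omega'$ be the Wall forms of $g$ on $W=(1-g)H_\ell$ for $b$ and $b'$. We have $W=\bigoplus W_{i,\lambda}$, where $\lambda$ runs over the places of $F_i$ above $\ell$. Apply Lemma 6a) to the $\lambda$-component of $\beta_{i,\ell}$. Together with Lemma 4, it shows that $W_{i,\lambda}$ has odd dimension over $F_{i,\lambda}$ exactly when $\epsilon_i(g)=-1$. By Lemma 6b),
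$$\frac{\det\omega'}{\det\omega}=\prod_{i,\lambda}N_{F_{i,\lambda}/\Q_\ell}(a_i)^{\dim W_{i,\lambda}}\equiv\nu(g)\pmod{\Q_\ell^{*2}}.\eqno(2)$$

By Poincar\'e duality, $\Lambda^m_\ell(X)$ is self-dual for $b$ and $\Lambda^m_\ell(X')$ is self-dual for $b'$. Lemmas 6c) and 2b) show that the left side of (2) has even valuation. Since $\ell$ is arbitrary, $\nu(g)$ is a square up to sign.

Let $K$ and $\iota$ be as in Lemma 3, and let $v$ be a place of $K$ above $\ell$. Over $K_v$ the map $\iota$ is an isometry from $b$ to $b'$ which commutes with $g$. It carries $\omega$ to $\omega'$, so $\nu(g)$ is a square in $K_v$ by (2). This holds at every finite place of $K$, hence $\nu(g)$ is a square in $K$. Since $K\subset\R$, we get $\nu(g)>0$. \hfill$\Box$

\bigskip

In the three theorems below, $k$ is any field of characteristic zero, and $X$ and $X'$ are $K$-equivalent smooth projective $k$-varieties. By Example 1 they may be any two birational Calabi--Yau varieties. The varieties and the equivalence descend to a finitely generated subfield $k_0$, to which the preceding results apply. In particular $\chi(X)-\chi(X')$ has rank zero, and we identify it with its image in $I(k)\subset W(k)$. It vanishes in odd dimension, so in the proofs we assume that $n$ is even.

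\head{Theorem 1.} The difference $\chi(X)-\chi(X')$ lies in $I^3(k)$. In even dimension, the intersection forms on $H^n_{\dR}(X/k)$ and $H^n_{\dR}(X'/k)$ thus have the same rank, discriminant and Hasse invariant.

\medskip\noindent{\bf Proof.} We may assume that $k=k_0$. Consider the element $\sum_iN_i\otimes d_i$ of
$$(\Q^*/\Q^{*2})\otimes(k^*/k^{*2})\simeq\operatorname{Hom}_{\rm cont}(\Gamma,\Q^*/\Q^{*2}).$$
It corresponds to the homomorphism $\nu$, so it is zero by Proposition 3. The map $(N,d)\mapsto\langle1,-N\rangle\langle1,-d\rangle$ to $I^2(k)/I^3(k)$ is bilinear. Hence the sum in Proposition 2 lies in $I^3(k)$. \hfill$\Box$

\head{Theorem 2.} There is a totally real number field $K$ such that $\chi(X_E)=\chi(X'_E)$ for every extension $E$ of $k$ into which $K$ embeds. Consequently:

a) $\chi(X)=\chi(X')$ if $k$ contains all totally real algebraic numbers, for instance if $k$ contains $\R$ or $\overline{\Q}$;

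b) $\chi(X)-\chi(X')$ is always a torsion element.

\medskip\noindent{\bf Proof.} Apply Lemma 3 over $k_0$. The de Rham realization of $\iota$ is an isometry over $k_0\otimes K$. An embedding of $K$ into $E$ gives a $k_0$-algebra homomorphism $k_0\otimes K\to E$, and hence an isometry over $E$. This proves the first statement and a).

The field $K$ embeds into every real closed field. So the difference has signature zero at every ordering of $k$, and it is torsion by Pfister's local-global principle. \hfill$\Box$

\head{Theorem 3.} Suppose that $k(\sqrt{-1})$ has cohomological $2$-dimension at most two, for instance that $k$ is a number field or a finite extension of $\Q_p$. Then
$$\chi(X)=\chi(X')\quad\text{in }GW(k).$$
If $n$ is even, the quadratic spaces $H^n_{\dR}(X/k)$ and $H^n_{\dR}(X'/k)$ are isometric.

\medskip\noindent{\bf Proof.} Under this hypothesis $I^3(k(\sqrt{-1}))=0$, and so $I^3(k)$ is torsion-free ([EKM], Section 35). For number fields this is part of the Hasse--Minkowski classification. By Theorems 1 and 2b), the difference is a torsion element of $I^3(k)$, so it is zero. The last assertion follows by Witt cancellation. \hfill$\Box$

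\head{Remark.} Over a general field, the two conclusions of Lemma 2 are not enough to improve Theorem 1. Take $k=\Q(s,t)$ and the \'etale algebras
$$k(\sqrt s,\sqrt t)\times k\times k\qquad\text{and}\qquad k(\sqrt s)\times k(\sqrt t)\times k(\sqrt{st}).$$
Their spectra have isomorphic rational motives, and each element of $\Gamma$ has the same cycle type on both. Their trace forms differ by $\langle1,-2\rangle\langle1,s\rangle\langle1,t\rangle$, which is a nonzero element of $I^3(k)$. These schemes are not birational, so they do not contradict the conjecture.

\vspace{1cm}

\noindent{\bf REFERENCES}

\begin{description}
\item[{[AKMW]}] Abramovich, D., Karu, K., Matsuki, K., W\l odarczyk, J. {\it Torification and factorization of birational maps}. J. Amer. Math. Soc. 15 (2002), 531--572.
\item[{[Ara]}] Arapura, D. {\it Motivation for Hodge cycles}. Adv. Math. 207 (2006), 762--781.
\item[{[Bat]}] Batyrev, V. {\it Birational Calabi--Yau $n$-folds have equal Betti numbers}. New trends in algebraic geometry, Cambridge Univ. Press, 1999, 1--11.
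\item[{[Bit]}] Bittner, F. {\it The universal Euler characteristic for varieties of characteristic zero}. Compos. Math. 140 (2004), 1011--1032.
\item[{[EKM]}] Elman, R., Karpenko, N., Merkurjev, A. {\it The algebraic and geometric theory of quadratic forms}. Amer. Math. Soc., 2008.
\item[{[Fal]}] Faltings, G. {\it Crystalline cohomology and $p$-adic Galois representations}. Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.
\item[{[Fr\"o]}] Fr\"ohlich, A. {\it Orthogonal representations of Galois groups, Stiefel--Whitney classes and Hasse--Witt invariants}. J. Reine Angew. Math. 360 (1985), 84--123.
\item[{[K,M]}] Katz, N., Messing, W. {\it Some consequences of the Riemann hypothesis for varieties over finite fields}. Invent. Math. 23 (1974), 73--77.
\item[{[L,R]}] Levine, M., Raksit, A. {\it Motivic Gauss--Bonnet formulas}. Algebra Number Theory 14 (2020), 1801--1851.
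\item[{[P,P]}] Pajwani, J., P\'al, A. {\it An arithmetic Yau--Zaslow formula}. arXiv:2210.15788.
\item[{[Sa1]}] Saito, T. {\it Jacobi sum Hecke characters, de Rham discriminant, and the determinant of $\ell$-adic cohomologies}. J. Algebraic Geom. 3 (1994), 411--434.
\item[{[Sa2]}] Saito, T. {\it The second Stiefel--Whitney classes of $\ell$-adic representations of cohomology}. J. Reine Angew. Math. 681 (2013), 101--147.
\item[{[S,S]}] Satriano, M., Sundbo, E. {\it $K$-equivalence and integral cohomology}. arXiv:2601.22085.
\item[{[Ser]}] Serre, J.-P. {\it Zeta and $L$ functions}. Arithmetical algebraic geometry, Harper and Row, 1965, 82--92.
\item[{[Vey]}] Veys, W. {\it Arc spaces, motivic integration and stringy invariants}. arXiv:math/0401374.
\item[{[Wal]}] Wall, G. E. {\it The structure of a unitary factor group}. Publ. Math. IH\'ES 1 (1959).
\item[{[W\l o1]}] W\l odarczyk, J. {\it Birational cobordisms and factorization of birational maps}. J. Algebraic Geom. 9 (2000), 425--449.
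\item[{[W\l o2]}] W\l odarczyk, J. {\it Toroidal varieties and the weak factorization theorem}. Invent. Math. 154 (2003), 223--331.
\end{description}

\end{document}
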